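\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\title{Airborne Quantum Key Distribution with Boundary Layer Effects Removed in Post-processing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aircraft can extend quantum key distribution (QKD) to places that fibers and satellites serve poorly. However, the boundary layer of a fast aircraft distorts the outgoing wavefront. For a Mach~0.7 downlink, Yu et al.\ estimated that it costs 3.5~dB, lowers the key rate from 1.32~kbps to 386.4~bps, and confines key generation to azimuths within $60^\circ$. In this article, we show that this loss can be removed after the photons have been detected, with no real-time wavefront correction on the aircraft. The aircraft emits independent Gaussian-modulated light from $N$ sub-apertures, records a ground beacon, and decides afterwards which superposition was the signal. We prove that, for every phase distortion, the transmittance tends to that of ideal adaptive optics as $N$ grows. We also prove an asymptotic key rate against collective attacks that needs no trust in the beacon and draws key from multi-photon pulses. In the same flight scenario, with $N=344$, 99\% mode-estimation fidelity and 95\% reconciliation efficiency, the mean rate is at least 3.9~kbps for every distortion of the strength considered by Yu et al. For smooth distortions it is at least 10.8~kbps, the boundary layer and pointing error together cost less than 0.67~dB, and key is produced out to $70^\circ$. Within $60^\circ$ this last rate exceeds an upper bound on the standard decoy-state rate of every single-beam link with the same pointing error, even one with no boundary layer.
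\end{abstract}

\noindent\textbf{Keywords:} Airborne Quantum Key Distribution; Boundary Layer; Aero-optical Effects; Reverse Reconciliation

\section{Introduction}

Quantum key distribution (QKD) gives two distant users a secret key whose security rests on quantum mechanics~\cite{BB84}. The decoy state method makes it practical with attenuated lasers~\cite{LMC,Ma}. Airborne nodes add mobility, and QKD has been demonstrated from an airplane~\cite{Nauerth}, to an airplane~\cite{Pugh} and with drones~\cite{Drone}.

At high speed, the light must also cross the compressible flow around the aircraft. Yu et al.~\cite{Yu} evaluated this boundary layer with fluid simulation and ray tracing, and found a 3.5~dB loss and a 70.7\% drop in the key rate. Later studies treated supersonic flight~\cite{YuSuper}, satellite-to-aircraft links~\cite{YuSat} and a refined loss model~\cite{Deng}. Several remedies for free-space channels are known: discarding poor time slots~\cite{Vallone,PRTS}, adapting the protocol from block to block~\cite{Lemon}, and adaptive optics (AO) at the receiver~\cite{Rossi}. None of them recovers a photon that has missed the ground telescope. Correction at the transmitter does~\cite{Zhou}, but it must act before the flow changes. Aero-optical correction can require control rates of tens of kilohertz, where latency is a serious obstacle~\cite{Burns}.

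In this article, we move the transmitter correction into classical post-processing. We first describe a source whose emitted state is unchanged by any unitary mixing of its spatial modes, so that the signal mode can be named after the transmission. Then we bound the transmittance of that mode for arbitrary wavefronts (Theorem~\ref{th:eta}). Next we bound the eavesdropper's information, allowing her to dictate the mode after she has interacted with the pulse (Theorem~\ref{th:sec}). Finally we derive an explicit key rate (Theorem~\ref{th:rate}). In the flight scenario of~\cite{Yu}, with 344 sub-apertures, it is at least 10 times the rate reported there for any distortion of the same strength, and about 28 times that rate for smooth distortions. The price is a more complex transmitter and a modified receiver.

Several ingredients are known. Learning a link from a counter-propagating beacon rests on reciprocity~\cite{Shapiro}. Gaussian modulation, reverse reconciliation~\cite{Grosshans} and the correction of a phase by rotating recorded data~\cite{QiLLO} come from continuous-variable QKD. Undoing mode scrambling by acting only on an entangled partner was shown with physical optics in~\cite{Valencia}. Continuously distributed polarizations appear in~\cite{Sych,Passive}. Sidhu et al.~\cite{Sidhu} used SU(2) symmetry and heterodyne photon-number estimation for the mirror-image protocol, with a single-photon sender and a heterodyne receiver, and our entropy calculation follows their idea. To our knowledge, the delayed choice of the transmitted spatial mode, its security with an untrusted beacon, and the resulting rate bounds are new.

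\section{Preliminaries}

\subsection{Secure key rates}

Logarithms are to base 2, and $H_2$ is the binary entropy. The standard decoy-state BB84 rate per pulse is~\cite{Ma}
\begin{equation}\label{eq:decoy}
R_{\rm decoy}=q\left\{Q_1[1-H_2(e_1)]-fQ_\mu H_2(E_\mu)\right\}.
\end{equation}
Here $q\le1$ is the sifting factor and $f\ge1$ is the error-correction inefficiency. The gain and error rate are $Q_\mu,E_\mu$ for signal pulses of intensity $\mu$, and $Q_1,e_1$ for their single-photon part.

We use two standard results. First, suppose that Bob holds the raw key bit $b$ and Eve holds a system $E$ that includes all announcements. Against collective attacks, the asymptotic rate per retained pulse is at least $H(b|E)$ minus the information disclosed in error correction~\cite{DW}. Second, let $E$ purify $\rho_{AB}$, and let $b$ be the outcome of a projective measurement on $B$ with dephasing map $\Delta$. Then~\cite{Coles}
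\begin{equation}\label{eq:coles}
H(b|E)=H(\Delta\rho_{AB})-H(\rho_{AB})=D(\rho_{AB}\,\|\,\Delta\rho_{AB}),
\end{equation}
where $H$ is the von Neumann entropy and $D(\cdot\|\cdot)$ is the relative entropy, which is jointly convex.

\subsection{Aero-optical effects}

The flow adds an optical path difference $OPD(\bm r)$ over the transmitter aperture $\Omega$, a disc of diameter $D_T$. The field is multiplied by $e^{i\phi}$, where $\phi=k\,OPD$ and $k=2\pi/\lambda$. We allow $\phi$ to be random, with any statistics. Its strength and its rms ray deflection are
\begin{equation}
\phi_{\rm rms}^2=\E\,\Var_\Omega\phi,\qquad
g^2=\frac{1}{k^2|\Omega|}\,\E\int_\Omega|\nabla\phi|^2\,d^2r .
\end{equation}
Here $\Var_\Omega$ is the spatial variance over $\Omega$. We put $g=\infty$ if $\phi$ has no square-integrable gradient.

For a link of length $l$ and zenith angle $\theta$, let $\tau=\eta_s\eta_d\,e^{-\beta\sec\theta}$ collect the receiver optics, the detector efficiency and the extinction. Yu et al.\ model the transmittance of a Gaussian beam as
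\begin{equation}\label{eq:old}
\eta_{\rm old}=e^{-\phi_{\rm rms}^2}\,\tau\left[1-\exp\left(-\frac{D_R^2}{2(\omega_L^2+\sigma_T^2l^2)}\right)\right],
\end{equation}
where
\[
\omega_L=\frac{\lambda l}{0.316\,\pi D_T}\left[1+0.83\sec\theta\,(D_T/r_0)^{5/3}\right]^{3/5}.
\]
The receiver diameter is $D_R$, the Fried parameter is $r_0$, and the pointing error is $\sigma_T$. Their 3.5~dB therefore corresponds to $\phi_{\rm rms}^2=0.35\ln10\approx0.806$.

The pointing term in~\eqref{eq:old} corresponds to a zero-mean Gaussian tilt $\bm\vartheta$, independent of $\phi$, with variance $\sigma_T^2/4$ per axis. We use this model throughout. As in~\cite{Yu}, the bulk deflection of the beam is taken to be removed by the pointing system.

\section{Airborne QKD with post-processed correction}

\subsection{Airborne QKD scenario}

The aircraft (Alice) flies in a straight line at height $h$ and passes the ground station (Bob) at horizontal distance $d$. At azimuth $\alpha$ we have $l^2=h^2+d^2\sec^2\alpha$ and $\sec\theta=l/h$.

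Bob couples the received light into one spatial mode, such as a single-mode fiber. We use the far-field link model, in which this mode, propagated back to the aircraft, is a plane wave across $\Omega$. A normalized transmitted field $u$ then reaches Bob with amplitude
\begin{equation}\label{eq:link}
t(u)=\sqrt{\frac{\eta_\infty}{|\Omega|}}\int_\Omega u\,e^{i\Phi}\,d^2r,\qquad
\Phi=\phi+k\bm\vartheta\cdot\bm r,\qquad
\eta_\infty=\tau\eta_c\left(\frac{\pi D_TD_R}{4\lambda l}\right)^2 ,
\end{equation}
for both polarizations. The coupling efficiency $\eta_c$ may fluctuate, independently of $\Phi$. By the Cauchy--Schwarz inequality $|t(u)|^2\le\eta_\infty$, with equality for $u\propto e^{-i\Phi}$. Thus $\eta_\infty$ is the transmittance with ideal airborne AO and perfect pointing.

A square grid of pitch $\delta$ cuts $\Omega$ into convex cells $\Omega_1,\dots,\Omega_N$. Cell $j$ emits the uniform mode $u_j=|\Omega_j|^{-1/2}1_{\Omega_j}$. We write
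\begin{equation}
t_j=t(u_j),\qquad \eta=\sum_j|t_j|^2 .
\end{equation}
The protocol has four steps.

\begin{enumerate}
\item \emph{Emission.} In each pulse, cell $j$ emits a coherent state with Jones vector $\bm a_j\in\mathbb C^2$. The $2N$ components are independent circular complex Gaussians of mean square $\bar n$, and Alice stores them. She also records the amplitudes, in her $N$ modes, of a beacon launched from Bob's receiving mode. By reciprocity these are proportional to the $t_j$.

\item \emph{Detection.} Bob draws a uniformly random axis $\bm v$ on the Poincar\'e sphere and measures the polarization along it with two threshold detectors. He announces $\bm v$ and the number of detectors that clicked. A single click gives his key bit $b=\pm1$.

\item \emph{Delayed choice of the mode.} At any later time, Alice computes from the beacon record a unit vector $c\in\mathbb C^N$, ideally $c_j=t_j^*/\sqrt\eta$. She forms
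\begin{equation}
\bm a=\sum_jc_j^*\,\bm a_j
\end{equation}
and keeps only its intensity $|\bm a|^2$ and its unit Stokes vector $\bm s$.

\item \emph{Key distillation.} The statistics of $y=b\,\bm v\cdot\bm s$ are estimated on a small random sample. Bob sends error-correction data for his other bits, and Alice decodes them with $\bm v\cdot\bm s$ as soft information. Privacy amplification follows.
\end{enumerate}

Nothing that Alice emits depends on the flow, so the scheme has no wavefront control loop and no latency requirement. The amplitudes could be produced by modulators, or by measuring one share of a bright thermal field and attenuating the other~\cite{QiPassive}.

\subsection{Airborne QKD performance evaluation}

The evaluation has three steps: the transmission efficiency, the eavesdropper's information, and the secure key rate. For fluctuating link parameters, a bar denotes the average over pulses.

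\subsubsection{Transmission efficiency}

Without an eavesdropper, $c$ and $t$ are independent of the $\bm a_j$. Let $F=|\sum_jt_jc_j|^2/\eta$ be the fidelity of Alice's mode estimate. The field at Bob is
\begin{equation}\label{eq:eff}
\sum_jt_j\bm a_j=\Big(\sum_jt_jc_j\Big)\bm a+\sum_jt_j(\bm a_j-c_j\bm a).
\end{equation}
Orthogonal projections of an isotropic Gaussian vector are independent. Hence $\bm a$ is Gaussian with mean square $\bar n$ per polarization, and it reaches Bob with transmittance $F\eta$. The last term of~\eqref{eq:eff} is thermal light, independent of $\bm a$, with
\begin{equation}\label{eq:nL}
n_L=(1-F)\,\eta\,\bar n
\end{equation}
photons per polarization. It remains to compare $\eta$ with $\eta_\infty$.

\begin{theorem}\label{th:eta}
For every measurable $\Phi$, $\eta\to\eta_\infty$ as $\delta\to0$. For finite $\delta$, put
\begin{equation}\label{eq:sigma}
\sigma^2=\frac{k^2\sigma_T^2\delta^2}{24}+\min\left\{\phi_{\rm rms}^2,\ \frac{2k^2g^2\delta^2}{\pi^2}\right\}.
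\end{equation}
If $\sigma\le\pi/2$, then $\bar\eta\ge\bar\eta_\infty\cos^2\sigma$.
\end{theorem}

\begin{proof}
Let $z_j$ be the mean of $e^{i\Phi}$ over $\Omega_j$. By~\eqref{eq:link},
\[
\frac{\eta}{\eta_\infty}=\sum_j\frac{|\Omega_j|}{|\Omega|}\,|z_j|^2 .
\]
Averaging over cells is a contraction on $L^2(\Omega)$. It converges to the identity on uniformly continuous functions, and hence on all of $L^2(\Omega)$. Since $|e^{i\Phi}|=1$, the first claim follows.

Now let $\langle\cdot\rangle$ average over $\Phi$ and over a uniform point $\bm r\in\Omega$. Let $j$ be the cell containing $\bm r$, and let $\Psi$ be $\Phi(\bm r)$ minus the mean of $\Phi$ over that cell. Then
\[
\bar\eta/\bar\eta_\infty=\langle|z_j|^2\rangle\ge\langle|z_j|\rangle^2,
\qquad \langle|z_j|\rangle\ge\langle\cos\Psi\rangle .
\]
The function $\chi(w)=\cos\min\{\sqrt w,\pi\}$ is nonincreasing. It is also convex, because $\sin\psi/\psi$ decreases to zero on $[0,\pi]$. As $\cos\Psi\ge\chi(\Psi^2)$, Jensen's inequality gives $\langle\cos\Psi\rangle\ge\chi(\langle\Psi^2\rangle)$. It therefore suffices to show that $\langle\Psi^2\rangle\le\sigma^2$.

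The tilt has zero mean and is independent of $\phi$, so
\[
\langle\Psi^2\rangle=\sum_j\frac{|\Omega_j|}{|\Omega|}
\left[\E\Var_{\Omega_j}\phi+\frac{k^2\sigma_T^2}{4}\left(\Var_{\Omega_j}r_1+\Var_{\Omega_j}r_2\right)\right].
\]
In a convex cell, each coordinate has a concave density on an interval of length at most $\delta$. After symmetrization about the midpoint, this density is nonincreasing away from the midpoint. Its second moment about the midpoint is thus at most the uniform value $\delta^2/12$. This gives the first term of~\eqref{eq:sigma}.

The contribution of $\phi$ is at most $\phi_{\rm rms}^2$ by the law of total variance. The Payne--Weinberger inequality~\cite{PW} states that, on a convex planar domain of diameter $L$, the variance of a function is at most $(L/\pi)^2$ times its mean square gradient. With $L\le\sqrt2\,\delta$, it gives the other entry of the minimum.
\end{proof}

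\subsubsection{Eavesdropper's information}

We consider collective attacks. Eve applies the same arbitrary operation to all $2N$ modes of each pulse. It outputs both the light entering Bob's receiver and the beacon record, so she may choose $c$ after interacting with the pulse. The link model~\eqref{eq:link} is not assumed here.

The devices are trusted, and Bob's two detectors are identical. Their loss and dark counts are equivalent to a polarization-independent thermal-loss channel before ideal detectors, and we give this channel to Eve.

Put $\kappa=\bar n/(1+\bar n)$ and $U=|\bm a|^2/\kappa$. Let $S(U)$ and $D(U)$ be the joint probability densities of $U$ with a single click and with a double click. Let $C(U)$ be $S(U)$ times the conditional mean of $y$. The proof below shows that
\begin{equation}\label{eq:series}
\big(S(U),D(U),C(U)\big)=\sum_{n\ge0}(S_n,D_n,C_n)\,\frac{e^{-U}U^{n+1}}{(n+1)!}.
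\end{equation}
After multiplication by $e^U$ these are power series. The observed functions therefore determine all the coefficients, as in the infinite-decoy method~\cite{LMC}. Define
\begin{equation}\label{eq:WV}
W_n=S_n-2D_n,\qquad V_n=\frac{1}{W_n}\left(3C_n-\frac{6n}{n+2}D_n\right).
\end{equation}
For $n\ge1$ and $0\le V\le1$, put $p=(1-V)(n+2)/(2n+2)$ and
\begin{align}
G_n(V)={}&\log(n+1)+\frac1{n+1}\sum_{i=0}^nH_2\!\left(\frac{1-V}{2}+\frac{Vi}{n}\right)\nonumber\\
&-H_2(p)-(1-p)\log n-p\log(n+2).\label{eq:G}
\end{align}
For $V<0$ put $G_n(V)=0$.

\begin{theorem}\label{th:sec}
Each $G_n$ is nonnegative, nondecreasing and convex. Let $S_{\rm tot}$ be the single-click probability, $I$ the mutual information between $b$ and $\bm v\cdot\bm s$ on single clicks, and $\xi$ the reconciliation efficiency. Against collective attacks, the asymptotic key rate per pulse satisfies
\begin{equation}\label{eq:key}
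R\ge\sum_{n\ge1:\,W_n>0}W_nG_n(V_n)-S_{\rm tot}(1-\xi I).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: an equivalent entangled source.} For each cell, let Alice prepare
\[
(1-\kappa)\exp\left[\sqrt\kappa\,(\hat A_H^\dagger\hat B_V^\dagger-\hat A_V^\dagger\hat B_H^\dagger)\right]|0\rangle ,
\]
send the $\hat B$ modes, and heterodyne the idler modes $\hat A$. The outcome $\bm\gamma_j$ is Gaussian with mean square $1+\bar n$ per component. It prepares the coherent state $\bm a_j=\sqrt\kappa\,(-\gamma_{jV}^*,\gamma_{jH}^*)$, which reproduces the emission step.

The heterodyne measurement commutes with Eve's operation, so it can be postponed until $c$ is known. Passive linear optics maps coherent states to coherent states. Measuring all idlers and forming $\bm\gamma=\sum_jc_j\bm\gamma_j$ is therefore equivalent to extracting the corresponding two-mode system $A$ with an interferometer and heterodyning only $A$. We have $U=|\bm\gamma|^2$, and $\bm s$ is minus the unit Stokes vector of $\bm\gamma$.

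We give Eve $c$, the other idlers and a purification. Alice and Bob then make fixed measurements on some state $\rho_{AB}$. Nothing below assumes anything about this state, not even about its marginal on $A$. This is why the beacon need not be trusted.

\emph{Step 2: photon numbers.} Alice ignores the global phase of $\bm\gamma$, so her measurement is block diagonal in the photon number $n$ of $A$. The $n$-photon space carries a spin $\bm J$ of size $n/2$. On it, the measurement operators are
\[
\frac{e^{-U}U^{n+1}}{(n+1)!}\,dU\ \times\ (n+1)\,|{-\bm s}\rangle\langle{-\bm s}|^{\otimes n}\,d\bm s ,
\]
where $d\bm s$ is the uniform probability measure. This proves~\eqref{eq:series}, with $S_n,D_n,C_n$ the contributions of photon number $n$. The first moment of $\bm s$ is the operator
\begin{equation}\label{eq:moment}
(n+1)\int\bm s\,|{-\bm s}\rangle\langle{-\bm s}|^{\otimes n}\,d\bm s=-\frac{2\bm J}{n+2}.
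\end{equation}
Indeed, the left side is a vector operator and so a multiple of $\bm J$. The constant follows by taking the expectation in the state with $J_z=n/2$.

Bob's measurement is block diagonal in his photon number $m$. We may thus measure $(n,m)$ first and reveal it to Eve, which cannot increase $H(b|E)$.

\emph{Step 3: several photons at Bob.} For $m\ge1$, the single click $b$ has the operator $|b\bm v\rangle\langle b\bm v|^{\otimes m}$. Its average over $\bm v$ is $1/(m+1)$ times the identity. A single click thus has probability $2/(m+1)$ in every state, and a double click has probability $(m-1)/(m+1)$. Consequently the part $M$ of $S_n$ that comes from $m\ge2$ obeys $M\le2D_n$. The sector $(n,m=1)$ has probability $S_n-M\ge W_n$.

Put $K=3n/(n+2)$. By~\eqref{eq:moment}, the mean of $3y$ is at most $K$ conditional on any outcome of Bob. If $W_n>0$, the mean $V$ of $3y$ in the sector $(n,1)$ therefore satisfies
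\begin{equation}\label{eq:Vbound}
V\ge\frac{3C_n-KM}{S_n-M}\ge V_n .
\end{equation}
The last step holds because $3C_n\le KS_n$, which makes the fraction nonincreasing in $M$.

\emph{Step 4: one photon at Bob.} Let $\rho$ be the normalized state in the sector $(n,1)$, and let $\bm\sigma$ be Bob's Pauli operators. Averaging over $\bm v$ and using~\eqref{eq:moment} gives
\[
V=-\frac{2}{n+2}\operatorname{Tr}(\rho\,\bm J\cdot\bm\sigma).
\]
By~\eqref{eq:coles}, Eve's uncertainty about $b$ in this sector is at least
\[
\mathcal H(\rho)=\int D(\rho\,\|\,\Delta_{\bm v}\rho)\,d\bm v .
\]
This functional is convex and invariant under joint rotations of the two spins. It cannot increase when $\rho$ is averaged over these rotations, and the averaging preserves $V$.

The sector is the sum of two inequivalent irreducible representations, of dimensions $n$ and $n+2$. On them, $\bm J\cdot\bm\sigma$ equals $-(n+2)/2$ and $n/2$ respectively. By Schur's lemma the averaged state is
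\[
\rho_V=\frac{1}{2n+2}\left(1-\frac{2V}{n}\,\bm J\cdot\bm\sigma\right).
\]
It has weight $p$ on the larger representation, so
\[
H(\rho_V)=H_2(p)+(1-p)\log n+p\log(n+2).
\]
Dephasing along $\bm v$ replaces $\bm J\cdot\bm\sigma$ by $(\bm v\cdot\bm J)(\bm v\cdot\bm\sigma)$. The eigenvalues become $[1\pm V(1-2i/n)]/(2n+2)$ for $i=0,\dots,n$, and their entropy is the first line of~\eqref{eq:G}. Hence $\mathcal H(\rho_V)=G_n(V)$ for $V\ge0$.

The function $V\mapsto\mathcal H(\rho_V)$ is convex, nonnegative and zero at $V=0$. This gives the stated properties of $G_n$. With~\eqref{eq:Vbound}, the sector contributes at least $W_nG_n(V_n)$ to Eve's uncertainty per pulse. All other sectors contribute nonnegative amounts, because $b$ is classical. Error correction discloses $H(b)-\xi I\le1-\xi I$ bits per single click, and~\eqref{eq:key} follows.
\end{proof}

Multi-photon pulses are useful here: for example, $G_2(1)=H_2(1/3)\approx0.918$. Alice never announces a basis, so a photon kept by Eve tells her little about Bob's outcome.

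\subsubsection{Secure key rate estimation}

We now evaluate~\eqref{eq:key} on the statistics of the link~\eqref{eq:eff}. Each detector has dark count probability $Y_0/2$. We model a misalignment error rate $e_d$ by a uniformly random polarization rotation applied with probability $2e_d$.

\begin{theorem}\label{th:rate}
Let $\bar n=1/3$, $e_d=1\%$, $\xi=0.95$ and $Y_0\le2\times10^{-6}$. Suppose that $F\ge0.99$ and $\eta\le0.007$ in every pulse. Then, for any fading statistics,
\begin{equation}\label{eq:linear}
R\ge0.058\,\bar\eta-2.5\,Y_0 .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the detectors.} A coherent amplitude $\zeta$ mixed with $n_L$ thermal photons gives no photon with probability $e^{-|\zeta|^2/(1+n_L)}/(1+n_L)$. By~\eqref{eq:eff}, the link is thus equivalent to a transmittance $x$ together with independent noise clicks of probability $\epsilon$ in each detector, where
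\[
x=\frac{F\eta}{1+n_L},\qquad 1-\epsilon=\frac{1-Y_0/2}{1+n_L}.
\]
The hypotheses and~\eqref{eq:nL} give
\begin{equation}\label{eq:xe}
0.9899\,\eta\le x\le0.007,\qquad \epsilon\le2.5\times10^{-5},\qquad 2\epsilon\le0.0068\,x+Y_0 .
\end{equation}
We may assume that the right side of~\eqref{eq:linear} is positive. Then $\bar\epsilon\le\bar x$.

\emph{Step 2: the click statistics.} The variable $U$ has density $(1-\kappa)^2Ue^{-(1-\kappa)U}$. Given $U$, the photon number in the mode $c$ is Poisson with mean $\kappa U$. Comparison with~\eqref{eq:series} shows that $S_n,D_n,C_n$ are the statistics of $n$ photons polarized along $\bm s$, weighted by
\[
P_n=(n+1)(1-\kappa)^2\kappa^n,\qquad\kappa=1/4 .
\]
Fix $x$ and $\epsilon$. The number $m$ of arriving photons is binomial with parameters $n$ and $x$. For $m\ge1$ they reach both detectors with probability $(m-1)/(m+1)\le m(m-1)/6$.

On a single click with $m\ge1$, the variable $y$ is uniform on $[-1,1]$ with probability $0.02$. Otherwise it has density proportional to $(1+y)^m$, with mean $m/(m+2)\ge1/3$. On a single click with $m=0$, it is uniform. Therefore
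\begin{align*}
D_n/P_n&\le n(n-1)x^2/6+nx\epsilon+\epsilon^2,\\
(S_n+D_n)/P_n&\ge nx-n(n-1)x^2/2,\\
(S_n-3C_n)/P_n&\le0.02\,nx+2\epsilon .
\end{align*}
By~\eqref{eq:WV}, $W_n=(S_n+D_n)-3D_n$ and $W_n(1-V_n)=S_n-3C_n+4(n-1)D_n/(n+2)$. Averaging over the fading and using~\eqref{eq:xe}, we obtain for $1\le n\le6$
\begin{equation}\label{eq:avg}
D_n\le nP_n\bar x\,d_n,\qquad W_n\ge nP_n\bar x\,w_n,\qquad W_n(1-V_n)\le nP_n\bar x\,\varrho_n+P_nY_0,
\end{equation}
where
\begin{gather*}
d_n=\frac{0.007(n-1)}6+5\times10^{-5},\qquad w_n=1-0.007(n-1)-1.5\times10^{-4},\\
\varrho_n=0.02+\frac{0.0068}{n}+\frac{4(n-1)}{n+2}\,d_n .
\end{gather*}

\emph{Step 3: the entropy term.} Table~\ref{tab:G} lists numbers $V_n^*\le1-\varrho_n/w_n$. By~\eqref{eq:avg}, $V_n\ge V_n^*-Y_0/(n\bar xw_n)$. Since $G_n$ is nonnegative, nondecreasing and convex,
\[
W_nG_n(V_n)\ge nP_nw_nG_n(V_n^*)\,\bar x-P_nG_n'(V_n^*)\,Y_0 .
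\]
We sum over $n\le6$, drop the remaining nonnegative terms, and use $\sum_{n\ge1}P_n=7/16$. This gives
\begin{equation}\label{eq:ent}
\sum_nW_nG_n(V_n)\ge0.5675\,\bar x-1.094\,Y_0 .
\end{equation}

\emph{Step 4: error correction.} By symmetry $b$ is uniform. Gibbs' inequality, with the trial conditional law $(1+0.98\,b\,\bm v\cdot\bm s)/2$, gives $I\ge\E\log(1+0.98y)$. The law of $y$ increases stochastically with $m$. Conditional on any $m\ge1$, this expectation is thus at least its value for $m=1$,
\[
\frac12\int_{-1}^1(1+0.98y)\log(1+0.98y)\,dy>0.2648 .
\]
Conditional on $m=0$, it is $\frac12\int_{-1}^1\log(1+0.98y)\,dy>-0.3896$. Single clicks of these two kinds have probabilities at most $2\bar n\bar x$ and $2\bar\epsilon$. Hence
\begin{equation}\label{eq:leak}
S_{\rm tot}(1-\xi I)\le0.7485\cdot\tfrac23\bar x+1.371\cdot2\bar\epsilon\le0.5084\,\bar x+1.371\,Y_0 .
\end{equation}
Subtracting~\eqref{eq:leak} from~\eqref{eq:ent} gives $R\ge0.0591\,\bar x-2.465\,Y_0$. Since $\bar x\ge0.9899\,\bar\eta$, this implies~\eqref{eq:linear}.
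\end{proof}

\begin{table}[ht]
\centering
\caption{\label{tab:G}Constants in the proof of Theorem~\ref{th:rate}. The rows $nP_n$ and $G_n$ are rounded down, and the row $G_n'$ is rounded up.}
\begin{tabular}{lcccccc}
\hline
$n$&1&2&3&4&5&6\\\hline
$nP_n$&0.28125&0.21093&0.10546&0.04394&0.01647&0.00576\\
$w_n$&0.99985&0.99285&0.98585&0.97885&0.97185&0.96485\\
$V_n^*$&0.973&0.975&0.973&0.970&0.960&0.960\\
$G_n(V_n^*)$&0.928&0.843&0.792&0.755&0.711&0.697\\
$G_n'(V_n^*)$&2.30&2.49&2.50&2.46&2.29&2.28\\\hline
\end{tabular}
\end{table}

The term $n=1$ supplies only $0.261\,\bar x$, about half the cost of error correction. An analysis that conceded multi-photon pulses to Eve, as~\eqref{eq:decoy} does, would give no key at these settings.

\section{Performance analysis}

Table~\ref{tab:par} lists the parameters. All numbers in this section are evaluations of closed-form expressions, and no simulation or experiment is involved.

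\begin{table}[ht]
\centering
\caption{\label{tab:par}Parameters of the link.}
\begin{tabular}{lll}
\hline
Origin&Parameter&Value\\\hline
Yu et al.~\cite{Yu}&Height $h$, horizontal distance $d$&10 km, 10 km\\
&Apertures $D_T$, $D_R$&0.05 m, 0.3 m\\
&Wavelength $\lambda$, Fried parameter $r_0$&1550 nm, 0.2 m\\
&Pointing error $\sigma_T$&150 $\mu$rad\\
&Efficiencies $\eta_s$, $\eta_d$&60\%, 15\%\\
&Misalignment $e_d$, dark counts $Y_0$&1\%, $2\times10^{-6}$\\
&Repetition rate&100 MHz\\
&BB84 signal and decoy intensities&0.8, 0.1\\\hline
Chosen here&Extinction $\beta$&0.7\\
&BB84 factors $q$, $f$&1/4, 1.16\\
&Photons per mode $\bar n$&1/3\\
&Mode fidelity $F$, reconciliation efficiency $\xi$&0.99, 0.95\\\hline
\end{tabular}
\end{table}

Yu et al.\ do not state $\beta$, $q$ or $f$. Our $q$ combines their 50\% signal probability with basis sifting. With our choices, equations~\eqref{eq:decoy} and~\eqref{eq:old} lose the key at about $60^\circ$, as they report. The mean rates inside that window come to about 0.3~kbps with the boundary layer and 0.9~kbps without it. Both are below their reported values, so the link budget is not more optimistic than theirs.

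Our receiver is single-mode, so we charge our scheme alone a further coupling loss. We assume $\eta_c\le0.7$, with mean
\begin{equation}\label{eq:etac}
\bar\eta_c=0.7\exp\left[-0.134\,(D_R/r_0)^{5/3}\sec\theta\right].
\end{equation}
The prefactor allows for mode mismatch. The exponential is the usual estimate of the turbulence loss of a ground telescope with only tip and tilt corrected~\cite{Noll}. With $l$ in kilometers, equation~\eqref{eq:link} becomes
\begin{equation}\label{eq:etainf}
\bar\eta_\infty\approx3.6395\,l^{-2}\,e^{-0.09634\,l}.
\end{equation}
Also $\eta\le\eta_\infty<0.0068$ along the whole track, so Theorem~\ref{th:rate} applies. Together with Theorem~\ref{th:eta} it gives the main bound,
\begin{equation}\label{eq:main}
R\ge0.058\,\bar\eta_\infty\cos^2\sigma-2.5\,Y_0 .
\end{equation}

A grid with a vertex at the center of the aperture has $N=88$ cells for $\delta=5$~mm and $N=344$ cells for $\delta=2.5$~mm. We consider two classes of boundary layer.
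\begin{itemize}
\item \emph{Arbitrary:} any distortion with $\phi_{\rm rms}^2\le0.806$, however fine its structure.
\item \emph{Smooth:} any distortion with $g\le50~\mu$rad.
\end{itemize}
The smooth class contains every combination of tilt, defocus and astigmatism with $\phi_{\rm rms}^2\le0.806$. For these three terms, the mean square gradient is respectively $4$, $24$ and $12$ times the variance divided by $(D_T/2)^2$. The cross terms vanish, so $g<44~\mu$rad.

To compare with all refinements of the conventional link at once, we use the following ceiling.

\begin{proposition}\label{pr:ceiling}
Suppose that each pulse is sent in one spatial mode, whose shape may depend on $\phi$ in any way but not on the pointing error $\bm\vartheta$. Then, for any intensities, basis bias, receiver AO and selection of time slots, the rate~\eqref{eq:decoy} obeys
\[
R_{\rm decoy}\le\frac1e\left(\frac{\tau D_R^2}{2\sigma_T^2l^2}+Y_0\right).
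\]
\end{proposition}

\begin{proof}
The tilt shifts the intensity pattern at Bob by $l\bm\vartheta$. The probability density of this shift is at most $2/(\pi\sigma_T^2l^2)$, and so is the mean intensity of any pattern of unit power. Multiplying by $\tau\pi D_R^2/4$ bounds the mean transmittance by $\tau D_R^2/(2\sigma_T^2l^2)$. The single-photon yield exceeds the transmittance by at most $Y_0$. Finally, $R_{\rm decoy}\le Q_1$ and $\mu e^{-\mu}\le1/e$, and discarding slots cannot increase $Q_1$ per emitted pulse.
\end{proof}

\begin{table}[ht]
\centering
\caption{\label{tab:res}Asymptotic key rates in kbps. The last five rows are lower bounds from~\eqref{eq:main}.}
\begin{tabular}{lccccc}
\hline
&$\cos^2\sigma$&$\alpha=0^\circ$&$45^\circ$&$60^\circ$&$70^\circ$\\\hline
Model of~\cite{Yu}, with boundary layer&&0.61&0.23&0.00&0\\
Model of~\cite{Yu}, no boundary layer&&1.62&0.77&0.21&0\\
Ceiling of Proposition~\ref{pr:ceiling}&&12.4&6.64&2.85&0.88\\\hline
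$N=88$, arbitrary&0.212&5.22&2.31&0.53&0\\
$N=88$, smooth&0.515&13.4&6.33&2.02&0.08\\
$N=344$, arbitrary&0.338&8.63&3.98&1.15&0\\
$N=344$, smooth&0.858&22.6&10.8&3.70&0.46\\
$N\to\infty$, any distortion ($\bar\eta\to\bar\eta_\infty$)&1&26.5&12.7&4.39&0.62\\\hline
\end{tabular}
\end{table}

Table~\ref{tab:res} gives the results. Over the window $|\alpha|\le60^\circ$, the time average of $l^2$ is $300~{\rm km}^2$, which is its value at $45^\circ$. The function~\eqref{eq:etainf} is convex in $l^2$. By Jensen's inequality, our entries at $45^\circ$ are therefore lower bounds on the mean rate over the window.

With $N=344$ and an arbitrary boundary layer, the mean rate is at least 3.98~kbps. This is ten times the 386.4~bps of~\cite{Yu}, and three times the 1.32~kbps reported there with no boundary layer. With a smooth boundary layer it is at least 10.8~kbps, and the combined aero-optical and pointing loss is below 0.67~dB. Key is then still produced at $70^\circ$, which lengthens the usable track by 58\%.

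For $N=344$ and a smooth boundary layer, the rate also exceeds the ceiling of Proposition~\ref{pr:ceiling} at every $|\alpha|\le60^\circ$. To see this, write $\eta_p=\tau D_R^2/(2\sigma_T^2l^2)$. The difference between the two bounds is
\[
\eta_p\left(0.058\cos^2\sigma\,\frac{\bar\eta_\infty}{\eta_p}-\frac1e\right)-\left(2.5+\frac1e\right)Y_0 .
\]
It is positive at $60^\circ$, and both $\eta_p$ and $\bar\eta_\infty/\eta_p$ increase as $l$ decreases. A large part of the gain arises because the delayed choice of the mode corrects the pointing error along with the boundary layer.

These results have three limits.
\begin{itemize}
\item \emph{Hardware.} Alice needs $N$ dual-polarization channels of known amplitude and a phase-sensitive beacon receiver that samples faster than the flow changes. Bob needs single-mode coupling and a fast random polarization basis. The values of $F$ and $\xi$ and the coupling~\eqref{eq:etac} are design assumptions. They affect the predicted rate but not the validity of Theorem~\ref{th:sec}.
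\item \emph{Security model.} Like the rates of~\cite{Yu}, ours are asymptotic. We prove them for collective attacks only. A finite-key proof against general attacks would have to include the statistical cost of inverting~\eqref{eq:series}, and is not given here.
\item \emph{Comparison.} An instantaneous physical corrector of both wavefront and pointing would also reach $\eta_\infty$. It lies outside Proposition~\ref{pr:ceiling}, and we do not claim to outperform it.
\end{itemize}

\section{Conclusion}

The boundary layer moves light between spatial modes without absorbing it. If the aircraft fills those modes with independent Gaussian-modulated light, it can decide afterwards which one carried the signal. We proved that this delayed choice approaches the transmittance of ideal adaptive optics for every phase distortion, and that it is secure against collective attacks even when the eavesdropper controls the beacon. In the scenario of Yu et al., 344 sub-apertures raise the mean asymptotic key rate from 386.4~bps to at least 3.9~kbps for every distortion of the same strength. For smooth distortions the rate is at least 10.8~kbps, the loss falls from 3.5~dB to less than 0.67~dB, and the usable azimuth grows from $60^\circ$ to $70^\circ$. A finite-key analysis and an implementation of the multimode source remain to be done.

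\end{document}
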